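\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oa}{\overline{a}}
\newcommand{\e}{\varepsilon}
\newcommand{\surv}{\{\mathrm{survival}\}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf A Short Proof of Localization for Linear Stochastic Evolutions}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Linear stochastic evolutions are lattice growth models that include oriented percolation and directed polymers in random environment. N.~Yoshida proved that a surviving population grows more slowly than its mean exactly when its replica overlap is not summable. We give a short proof of this theorem, based on one supermartingale built from the square root of the total population. A second supermartingale gives his stronger localization theorem. Both proofs need only second moments, in place of third. For site disorder in dimension $d\ge3$, the original argument also quotes a strict inequality between a quenched and an annealed threshold. We replace this input by an elementary martingale argument.
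\end{abstract}

{\small\noindent AMS subject classification: Primary 60K35; secondary 60G42, 60K37, 82B26.\\
Key words and phrases: linear stochastic evolutions, replica overlap, localization, supermartingales.

\tableofcontents}

\section{Introduction}

Throughout, $\N=\{0,1,\dots\}$ and $\N^*=\N\setminus\{0\}$. For functions on a countable set, $|f|=\sum_x|f(x)|$ and $\langle f,g\rangle=\sum_xf(x)g(x)$. Convolution on $\zd$ is denoted by $*$, and the expectation of $X$ under a probability measure $P$ by $P[X]$. The letters $c,C$ stand for positive finite non-random constants that depend only on the model and may change from line to line.

\subsection{The oriented site percolation (OSP)}

The simplest example is the following. Declare the sites of $\N^*\times\zd$ open independently with probability $p\in(0,1)$. Let $N_{t,y}$ count the nearest-neighbor paths $0=x_0,x_1,\dots,x_t=y$ for which $(1,x_1),\dots,(t,x_t)$ are all open. The non-negative martingale $W_t=(2dp)^{-t}|N_t|$ has an a.s.\ limit $W_\infty$. The {\it density} and the {\it replica overlap} are
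\begin{equation}\label{rho}
\rho_t(x)=\frac{N_{t,x}}{|N_t|},\qquad \cR_t=\sum_{x\in\zd}\rho_t(x)^2,
\end{equation}
with $\rho_t=0$ when $|N_t|=0$. We put $\surv=\{|N_t|>0\text{ for all }t\}$. Since $\cR_t\le\max_x\rho_t(x)\le\cR_t^{1/2}$, a lower bound on $\cR_t$ means that one site carries a fixed fraction of the population.

\begin{theorem}[\cite{Yo10}]\label{OP}
\begin{description}
\item[a)] If $P(W_\infty>0)>0$, then $\sum_t\cR_t<\infty$ a.s.
\item[b)] If $W_\infty=0$ a.s., then $\surv=\{\limsup_t\cR_t\ge c\}$ a.s.\ for some constant $c>0$.
\end{description}
\end{theorem}

We deduce this from the general theorems at the end of section \ref{results}.

\subsection{The linear stochastic evolution}

Let $A_t=(A_{t,x,y})_{x,y\in\zd}$, $t\in\N^*$, be i.i.d.\ random matrices with non-negative entries, not a.s.\ constant. Put $a_y=P[A_{1,0,y}]$ and assume:
\begin{align}
&\text{the columns $A_{1,\cdot,y}$, $y\in\zd$, are independent;}\\
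&P[A_{1,x,y}^2]<\infty\text{ for all }x,y;\label{mom}\\
&A_{1,x,y}=0\text{ a.s.\ when $y-x$ is outside a fixed finite set;}\\
&(A_{1,x+z,y+z})_{x,y}\text{ has the law of $A_1$ for every }z\in\zd;\\
&\textstyle\{x:\sum_ya_{x+y}a_y\ne0\}\text{ spans }\R^d.\label{irred}
\end{align}
This is the setting of \cite{Yo10}, except that third moments are required there in (\ref{mom}). The evolution is
\[
N_{0,y}=\one_{\{y=0\}},\qquad N_{t,y}=\sum_xN_{t-1,x}A_{t,x,y},
\]
and $\rho_t$, $\cR_t$ and $\surv$ are defined as above. An important special case is {\it site disorder}:
\begin{equation}\label{site}
A_{t,x,y}=\eta_{t,y}\,a_{y-x},\quad\text{where the $\eta_{t,y}\ge0$, $(t,y)\in\N\times\zd$, are i.i.d.\ with mean one.}
\end{equation}
It covers OSP and directed polymers in random environment. Oriented bond percolation and a discrete-time binary contact path process are examples not of this form; see \cite[section 1.2]{Yo10}.

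\subsection{The regular and slow growth phases}

Let $\cF_t=\sigma(A_1,\dots,A_t)$ and $P_t=P(\,\cdot\,|\cF_t)$. The process
\[
W_t=|a|^{-t}|N_t|,
\]
written $|\overline N_t|$ in \cite{Yo10}, is a non-negative martingale of mean one. Call its limit $W_\infty$. The growth is {\it regular} if $P(W_\infty>0)>0$, and {\it slow} otherwise.

Let $(S,P_S)$ be the random walk from $0$ with step law $\oa=a/|a|$, so that $P[N_{t,x}]=|a|^tP_S(S_t=x)$. The difference of two independent copies of $S$ has the symmetric step law $b(x)=\sum_y\oa(x+y)\oa(y)$. Let $b_t$ be its $t$-step law and $\pi_d$ its return probability. Besides basic martingale theory, we use the following classical facts (see \cite{Spi76}):
\begin{equation}\label{rw}
\sum_{t\ge1}b_t(0)=\frac{\pi_d}{1-\pi_d},\qquad \pi_d=1\ \text{ if }d\le2,\qquad \sup_xP_S(S_t=x)\le Ct^{-d/2}.
\end{equation}
The last one follows from (\ref{irred}) by Fourier inversion.

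\subsection{The results}\label{results}

The correlation condition of \cite{Yo10} asks for a constant $\gamma>1$ such that
\begin{equation}\label{cov}
\sum_yP\Big[\Big(\sum_xf(x)A_{1,x,y}\Big)^2\Big]\ge\gamma\sum_y\Big(\sum_xf(x)a_{y-x}\Big)^2
\quad\text{for all summable }f\ge0.
\end{equation}
For site disorder it holds with $\gamma=P[\eta_{1,0}^2]$. We abbreviate
\[
\Sigma_t=\sum_{0\le s<t}\cR_s,\qquad t\in\N\cup\{\infty\}.
\]
The main theorem of \cite{Yo10} is the following equivalence.

\begin{theorem}\label{loc}
Assume (\ref{cov}).
\begin{description}
\item[a)] If the growth is regular, then $\Sigma_\infty<\infty$ a.s.
\item[b)] If the growth is slow, then $\surv=\{\Sigma_\infty=\infty\}$ a.s., and there is a constant $c>0$ such that, a.s.,
\begin{equation}\label{decay}
W_t\le\exp(-c\Sigma_t)\quad\text{for all large }t.
\end{equation}
\end{description}
\end{theorem}

\noindent{\bf Remark:} When extinction is impossible, such results were obtained from Doob's decomposition of $\ln W_t$ \cite{CH02,CSY03}. To allow extinction, \cite{Yo10} studies general exponential martingales; see \cite{NY10} for continuous time. That proof compares sums along the trajectory with their compensators, using a generalized Borel--Cantelli lemma, the martingale law of large numbers, and third moment bounds from \cite{Yo08}. We need none of these, because (\ref{decay}) is immediate once we know that
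\[
\sqrt{W_t}\,\exp(c\Sigma_t)\quad\text{is a supermartingale.}
\]
Taking the square root is Kakutani's device \cite{Kak48,KLS77}. One-step bounds on fractional moments were used, under stronger moment assumptions, in \cite{CSY03,Yo08} to prove slow growth in low dimensions. The other two steps, an infinite product and a zero--one argument, are standard and correspond to steps in \cite{Yo10,Gri83}. We give them in full.

\medskip
Under a further hypothesis, the overlap does not even tend to zero.

\begin{theorem}\label{sloc}
Assume (\ref{cov}). Assume also that $d\le2$, or that the growth is slow and $\gamma>1/\pi_d$. Then there is a constant $\e>0$ such that
\begin{equation}\label{strong}
\surv=\Big\{\limsup_{t\to\infty}\cR_t\ge\e\Big\}\quad\text{a.s.}
\end{equation}
Moreover, for some constant $c>0$,
\begin{equation}\label{count}
\sup_t\big(c\Sigma_t-\#\{s<t:\cR_s\ge\e\}\big)<\infty\quad\text{a.s.}
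\end{equation}
\end{theorem}

\noindent{\bf Remark:} We use the quadratic functional of P.~Carmona and Y.~Hu \cite{CH02,CH06}, in the form given to it in \cite{Yo10}. The proofs in \cite{Yo10,NY10} estimate its drift, and then show separately that its martingale part is $o(\Sigma_t)$. Here the drift is bounded by Jensen's inequality and the second step disappears. The bound (\ref{count}) also implies the quantitative estimates remarked on in \cite{Yo10}.

\medskip
For site disorder the hypothesis on $\gamma$ is unnecessary.

\begin{theorem}\label{sloc2}
Assume $d\ge3$ and (\ref{site}). If the growth is slow, then $P[\eta_{1,0}^2]>1/\pi_d$, and hence (\ref{strong}) holds for some $\e>0$.
\end{theorem}

\noindent{\bf Remarks: 1)} In \cite{Yo10} this is deduced, under an extra hypothesis on $S$, from M.~Birkner's criterion \cite{Bir04} and a strict inequality between two thresholds quoted from \cite{Bir03}. That inequality is a critical point shift for the random walk pinning model. It is the subject of \cite{BGH11,BS10} and, for symmetric walks in the marginal dimension $d=3$, of \cite{BT10,BS11}. These papers use quenched large deviations or a carefully chosen change of measure. Recent work on directed polymers still takes this route \cite{JL24,JL25}.

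\noindent{\bf 2)} Our proof quotes none of these results, but borrows ideas from them. The size-biasing is from \cite{Bir04}. The splitting of a fractional moment in section \ref{p:finite} is adapted from \cite{DGLT09,GLT10}. The martingale of a pinning model at its annealed critical point was used in \cite{Lac10} to prove disorder irrelevance. In section \ref{p:small}, a bound on its quadratic variation and a time reversal take the place of the change of measure. We have not seen that argument elsewhere.

\medskip
\noindent{\bf Proof of Theorem \ref{OP}:} OSP satisfies (\ref{site}), and so (\ref{cov}). Part a) is Theorem \ref{loc}a). Part b) is Theorem \ref{sloc} if $d\le2$ and Theorem \ref{sloc2} if $d\ge3$. \qed

\section{Proof of Theorem \ref{loc}}

We assume (\ref{cov}) in this section, and begin with part b).

\subsection{A general form of Theorem \ref{loc}b)}

The model enters through two one-step estimates, proved in section \ref{p:step}.

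\begin{lemma}\label{step}
There are constants $c_1,C>0$ such that, for all $t\in\N$,
\[
P_t\big[\sqrt{W_{t+1}}\big]\le e^{-c_1\cR_t}\sqrt{W_t},\qquad P_t\big[(W_{t+1}-W_t)^2\big]\le C\cR_tW_t^2.
\]
\end{lemma}

\begin{proposition}\label{gen}
In either phase, $\{\Sigma_\infty=\infty\}=\surv\cap\{W_\infty=0\}$ a.s., and (\ref{decay}) holds a.s.\ on this event with $c=c_1$.
\end{proposition}

This contains Theorem \ref{loc}b), since (\ref{decay}) is trivial after extinction.

\medskip
\noindent{\it Proof:} By the first estimate, $\sqrt{W_t}\exp(c_1\Sigma_t)$ is a non-negative supermartingale. Hence
\[
\sup_tW_t\exp(2c_1\Sigma_t)<\infty\quad\text{a.s.}
\]
On $\{\Sigma_\infty=\infty\}$ this gives (\ref{decay}) and $W_\infty=0$. The population survives on this event, because $\cR_t=0$ after extinction.

Conversely, let $D_t=W_t/W_{t-1}-1$, with $D_t=0$ if $W_{t-1}=0$. For each $k$, the variables $D_t\one_{\{\Sigma_t\le k\}}$ are martingale differences. By the second estimate their variances add up to at most $Ck$. So $\sum_tD_t$ and $\sum_tD_t^2$ converge a.s.\ on $\{\Sigma_\infty<\infty\}$. On that event $W_\infty=\prod_t(1+D_t)$ is therefore positive unless a factor vanishes, that is, unless the population dies out. \qed

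\subsection{Proof of Lemma \ref{step}}\label{p:step}

We may assume $W_t>0$. Put
\[
U_y=\frac1{|a|}\sum_x\rho_t(x)A_{t+1,x,y},\qquad U=\sum_yU_y=\frac{W_{t+1}}{W_t},\qquad
\Lambda_y=\max_{x:\,a_{y-x}>0}\frac{A_{t+1,x,y}}{a_{y-x}}.
\]
Under $P_t$ the $U_y$ are independent. Their means $m_y=(\rho_t*\oa)(y)$ form a finitely supported probability vector. The $\Lambda_y$ are i.i.d., square integrable and independent of $\cF_t$, and $0\le U_y\le m_y\Lambda_y$. Let
\[
r=\sum_ym_y^2,\qquad v=P_t[(U-1)^2]=\sum_yP_t[(U_y-m_y)^2].
\]
Then
\begin{equation}\label{rv}
|\oa^2|\,\cR_t\le r\le\cR_t,\qquad(\gamma-1)r\le v\le P[\Lambda_0^2]\,r.
\end{equation}
The bounds on $r$ come from $\rho_t^2*\oa^2\le m^2\le\rho_t^2*\oa$, and the lower bound on $v$ is (\ref{cov}) with $f=\rho_t$. In particular $v\le C\cR_t$, which is the second estimate.

For the first, let $\varphi(x)=e^{-x}-1+x\ge0$. The ratio $\varphi(u-1)/(\sqrt u-1)^2$ is bounded for $u\ge0$, since it has finite limits at $1$ and $\infty$. Thus
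\[
2-2P_t[\sqrt U]=P_t[(\sqrt U-1)^2]\ge cP_t[\varphi(U-1)].
\]
For a centered variable $X$ we have $1+P_t[\varphi(X)]=P_t[e^{-X}]$. So, by independence,
\[
P_t[\varphi(U-1)]=\prod_y\big(1+P_t[\varphi(U_y-m_y)]\big)-1\ge\sum_yP_t[\varphi(U_y-m_y)].
\]
Fix $K\ge1$ with $P[\Lambda_0^2\one_{\{\Lambda_0>K\}}]\le(\gamma-1)/2$. If $\Lambda_y\le K$, then $U_y-m_y$ lies in $[-1,K]$, where $\varphi(x)\ge cx^2$. If $\Lambda_y>K$, then $|U_y-m_y|\le m_y\Lambda_y$. Hence the last sum is at least $c\,(v-(\gamma-1)r/2)$. By (\ref{rv}) we conclude that $P_t[\sqrt U]\le1-c_1\cR_t\le e^{-c_1\cR_t}$. \qed

\subsection{Proof of Theorem \ref{loc}a)}

Let $q=P(W_\infty>0)>0$. Counting only the descendants of the site $x$ at time $t$ gives $W_\infty\ge|a|^{-t}N_{t,x}W'$, where $W'$ is a copy of $W_\infty$ independent of $\cF_t$. So $P_t(W_\infty>0)\ge q$ on $\{W_t>0\}$. By L\'evy's zero--one law, $W_\infty>0$ a.s.\ on $\surv$. Proposition \ref{gen} now gives $P(\Sigma_\infty=\infty)=0$. \qed

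\section{Proofs of Theorem \ref{sloc} and Theorem \ref{sloc2}}

\subsection{The functional of P.~Carmona and Y.~Hu}

Under either hypothesis of Theorem \ref{sloc} we have $\gamma\pi_d>1$. By (\ref{rw}) we can fix $t_0$ such that $g=b_1+\dots+b_{t_0}$ satisfies $(\gamma-1)g(0)>1$. Define
\[
X_t=\langle g*\rho_t,\rho_t\rangle\in[0,t_0].
\]

\begin{lemma}\label{drift}
There are constants $\e,c_2>0$ such that $P_t[X_{t+1}]\ge X_t+c_2\cR_t$ on $\{\cR_t<\e\}$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{sloc}:} Let $Y_t=2t_0-X_t\in[t_0,2t_0]$ and $c_3=\min\{c_2/(2t_0),1/4\}$. If $\cR_t<\e$, the lemma gives $P_t[Y_{t+1}]\le e^{-c_3\cR_t}Y_t$. In any case $Y_{t+1}\le2Y_t\le e^{1-c_3\cR_t}Y_t$. Therefore
\[
Y_t\exp\big(c_3\Sigma_t-\#\{s<t:\cR_s\ge\e\}\big)
\]
is a non-negative supermartingale. It is a.s.\ bounded and $Y_t\ge t_0$, so (\ref{count}) holds. If the growth is slow, (\ref{count}) and Theorem \ref{loc}b) give (\ref{strong}).

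It remains to recall why the growth is slow for $d\le2$ (cf.\ \cite{CSY03,Yo08}). Let $J_t$ be the set of sites within distance $C\sqrt{t\ln t}$ of $P_S[S_t]$. For large $C$, Hoeffding's inequality gives $\sum_tP_S(S_t\notin J_t)<\infty$, so $|a|^{-t}\sum_{x\notin J_t}N_{t,x}\to0$ a.s. On $\{W_\infty>0\}$ it follows that $\rho_t(J_t)\to1$, and then
\[
\cR_t\ge\rho_t(J_t)^2/\#J_t\ge c/(t\ln t)\quad\text{for large }t.
\]
Thus $\Sigma_\infty=\infty$ a.s.\ on $\{W_\infty>0\}$. By Proposition \ref{gen}, this event is null. \qed

\subsection{Proof of Lemma \ref{drift}}

Assume $W_t>0$ and $\cR_t<\e$, and keep the notation of section \ref{p:step}. Then $m_y\le\sqrt\e$ for all $y$, and $\rho_{t+1}(y)=U_y/U$ whenever $U_y>0$. Let $y,z$ be two sites, possibly equal. Given $U_y$ and $U_z$, the mean of $U$ is at most $1+U_y+U_z$. By Jensen's inequality,
\[
P_t[\rho_{t+1}(y)\rho_{t+1}(z)]\ge P_t\Big[\frac{U_yU_z}{(1+U_y+U_z)^2}\Big]\ge P_t[U_yU_z]-\delta\,m_ym_z,
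\]
where
\[
\delta=\max_{y,z}P\Big[\Lambda_y\Lambda_z\Big(1-\big(1+\sqrt\e(\Lambda_y+\Lambda_z)\big)^{-2}\Big)\Big].
\]
The maximum involves only two values, for $y=z$ and $y\ne z$. So $\delta\to0$ as $\e\to0$, by dominated convergence. Multiplying by $g(y-z)$ and summing, we get
\[
P_t[X_{t+1}]\ge\langle g*m,m\rangle+g(0)v-\delta\langle g*m,m\rangle.
\]
Now $\langle g*m,m\rangle\le|g|r=t_0r$. Also $g*b\ge g-b$, so
\[
\langle g*m,m\rangle=\langle g*b*\rho_t,\rho_t\rangle\ge X_t-\langle b*\rho_t,\rho_t\rangle=X_t-r.
\]
By (\ref{rv}), $P_t[X_{t+1}]\ge X_t+\big((\gamma-1)g(0)-1-\delta t_0\big)r$. The coefficient of $r$ is positive for small $\e$, and $r\ge|\oa^2|\cR_t$. \qed

\subsection{Proof of Theorem \ref{sloc2}}

From now on we assume $d\ge3$ and (\ref{site}). We will look at the environment from a random walk path, and average it everywhere except at one site next to the path.

By (\ref{irred}) there are $u\in\zd$ and $x_*\ne0$ with $\oa(u)>0$ and $\oa(u+x_*)>0$. Put $B=\{0,x_*\}$. Let $\xi_1,\xi_2,\dots$ have law $\oa$ and let $\eta_0,\eta_1,\dots$ have the law of $\eta_{1,0}$, all independent. Set
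\[
\omega_t(0)=1/\pi_d,\qquad\omega_t(x_*)=\eta_t,\qquad\omega_t(x)=1\ \text{ for }x\notin B.
\]
For $0\le s\le t$ define
\begin{equation}\label{Z}
Z_{s,t}=\sum_{\substack{x_s,\dots,x_t\in\zd\\x_s,x_t\in B}}\ \prod_{i=s}^t\omega_i(x_i)\prod_{i=s+1}^t\oa(x_i-x_{i-1}+\xi_i),
\qquad\zeta_t=\sum_{s=0}^tZ_{s,t}.
\end{equation}
The first of the next two lemmas serves to prove the second.

\begin{lemma}\label{small}
$\displaystyle\alpha_L:=P\Big[\Big(L^{-3/2}\sum_{t<L}\zeta_t\Big)^{3/4}\Big]\to0$ as $L\to\infty$.
\end{lemma}

\begin{lemma}\label{finite}
$\sum_{t\ge0}Z_{0,t}<\infty$ a.s.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{sloc2}:} Suppose $P[\eta_{1,0}^2]\le1/\pi_d$. We show that the growth is regular. Fix $t$, and let $Q$ be the probability measure with density $\prod_{s=1}^t\eta_{s,S_s}$ with respect to $P\otimes P_S$. Since $W_t=P_S[\prod_{s=1}^t\eta_{s,S_s}]$, the environment has law $W_t\,dP$ under $Q$.

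Under $Q$ the walk $S$ keeps its law, and given $S$ the $\eta_{s,y}$ are independent. Those with $y=S_s$, $1\le s\le t$, have mean $P[\eta_{1,0}^2]\le1/\pi_d$, and the others keep their law. So we may realize (\ref{Z}) with $\xi_s=S_s-S_{s-1}$ and $\eta_s=\eta_{s,S_s+x_*}$. Writing the paths that contribute to $W_t$ as $(S_i+x_i)_{i\le t}$, with $x_0=0$, we obtain
\[
Q[W_t\,|\,(\xi_s),(\eta_s)]\le\sum_{x_1,\dots,x_t}\prod_{i=1}^t\omega_i(x_i)\,\oa(x_i-x_{i-1}+\xi_i)\le\sum_{s\le t}Z_{0,s}.
\]
For the last step, split according to the last visit of $(x_i)$ to $B$; the continuations have total weight at most one. By Jensen's inequality and Lemma \ref{finite},
\[
P\big[\sqrt{W_t}\big]=Q\big[W_t^{-1/2}\big]\ge P\Big[\Big(\sum_{s\ge0}Z_{0,s}\Big)^{-1/2}\Big]>0.
\]
The bound does not depend on $t$, and $\sqrt{W_t}$ is bounded in $L^2$. Hence $P[\sqrt{W_\infty}]>0$.

Slow growth therefore forces $P[\eta_{1,0}^2]>1/\pi_d$, and Theorem \ref{sloc} applies with $\gamma=P[\eta_{1,0}^2]$. \qed

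\subsection{Proof of Lemma \ref{small}}\label{p:small}

For $L\in\N^*$ let
\[
\zeta_t^L=\sum_{s\le t,\ s<L}Z_{s,t},\qquad V_L=\frac1L\Big(\sum_{t\ge0}(\zeta_t^L)^2\Big)^{1/2}.
\]
We first show that, with $C$ independent of $L$,
\begin{equation}\label{tail}
P(V_L>\lambda)\le C\lambda^{-4/5}\quad\text{for all }\lambda>0.
\end{equation}

\noindent{\it A martingale.} Define $\psi_0=\omega_0\one_B$ and, for $t\ge1$,
\[
\psi_t(y)=\omega_t(y)\Big(\one_{\{t<L\}}\one_B(y)+\sum_x\psi_{t-1}(x)\,\oa(y-x+\xi_t)\Big).
\]
Then $\zeta^L_t=\psi_t(0)+\psi_t(x_*)$. Let $h(x)$ be the probability that the walk with step law $b$, started at $x$, visits $0$ at a positive time. We have $h(0)=\pi_d$ and $h(x_*)>0$, and conditioning on the first step gives
\[
h(x)=\sum_yb(y-x)P[\omega_t(y)]\,h(y).
\]
Since $P[\oa(y-x+\xi_t)]=b(y-x)$, it follows that
\[
M_t=\frac1L\Big(\frac{\langle\psi_t,h\rangle}{1+h(x_*)}+(L-1-t)^+\Big)
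\]
is a non-negative martingale of mean one for $\cG_t=\sigma(\xi_s,\eta_s:s\le t)$.

\medskip
\noindent{\it Its increments.} Given $\cG_t$ and $\{\xi_{t+1}=u\}$, the variable $M_{t+1}$ is an affine function of $\eta_{t+1}$ with slope at least
\[
\frac{h(x_*)}{2L}\big(\psi_t(0)\,\oa(u+x_*)+\psi_t(x_*)\,\oa(u)\big)\ge c\,\zeta_t^L/L.
\]
As $\eta_{t+1}$ is not constant, $\inf_{z\in\R}P[|\eta_{t+1}-z|]>0$. Hence $P[|M_{t+1}-M_t|\,|\cG_t]\ge c\zeta^L_t/L$. Put $\Delta_t=\sqrt{M_t}-P[\sqrt{M_{t+1}}\,|\cG_t]\ge0$. By the Schwarz inequality,
\[
(c\zeta_t^L/L)^2\le P\big[(\sqrt{M_{t+1}}+\sqrt{M_t})^2\big|\cG_t\big]\,P\big[(\sqrt{M_{t+1}}-\sqrt{M_t})^2\big|\cG_t\big]\le4M_t\cdot2\sqrt{M_t}\,\Delta_t.
\]
Therefore $V_L^2\le C(\sup_tM_t)^{3/2}\sum_t\Delta_t$. By telescoping, $P[\sum_t\Delta_t]\le1$. So each of $\sup_tM_t$ and $\sum_t\Delta_t$ exceeds $\mu$ with probability at most $1/\mu$. This gives $P(V_L^2>C\mu^{5/2})\le2/\mu$, which is (\ref{tail}).

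\medskip
\noindent{\it Time reversal.} Let $\check Z$ be defined by (\ref{Z}) for the step law $x\mapsto\oa(-x)$. This law has the same $b$ and $\pi_d$, and admits the same $x_*$, with $-u-x_*$ in place of $u$. Reading the paths in (\ref{Z}) backwards from time $t$ shows that $\zeta_t$ has the law of $\sum_{s\le t}\check Z_{0,s}$. By (\ref{tail}) for $\check Z$ with $L=1$, the sequence $(\check Z_{0,s})$ is a.s.\ square summable, so its partial sums are $o(\sqrt t)$. Thus $\zeta_t/\sqrt t\to0$ in probability.

Fix $\delta>0$ and let $F_L$ be the fraction of times $t<L$ at which $\zeta_t>\delta\sqrt t$. Then $P[F_L]\to0$. Since $\zeta_t=\zeta_t^L$ for $t<L$, the Schwarz inequality gives
\[
L^{-3/2}\sum_{t<L}\zeta_t\le\delta+V_L\sqrt{F_L}.
\]
By (\ref{tail}), the variables $V_L^{3/4}$ are uniformly integrable, because $3/4<4/5$. Hence $\limsup_L\alpha_L\le\delta^{3/4}$, and $\delta$ is arbitrary. \qed

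\subsection{Proof of Lemma \ref{finite}}\label{p:finite}

Let $\theta=3/4$ and $L,T\in\N^*$. The sequence $H_s=\sum_{t=s}^{s+T}Z_{s,t}$ is stationary and integrable. For $\nu:\N\to[0,\infty)$ put
\[
\Phi(\nu)=P\Big[\Big(\sum_s\nu(s)H_s\Big)^\theta\Big],\qquad\phi=\Phi(L^{-1}\one_{[0,L)})<\infty.
\]
The functional $\Phi$ is increasing, subadditive, concave and shift invariant. If $\nu$ is supported in $[0,L)$, the average of its shifts by $0,\dots,L-1$ is at most $|\nu|L^{-1}\one_{[0,2L)}$. Consequently
\begin{equation}\label{block}
\Phi(\nu)\le2|\nu|^\theta\phi\quad\text{whenever $\nu$ is supported on $L$ consecutive integers.}
\end{equation}

Let $s<L\le n<2L$. Split a path in (\ref{Z}) with $t\ge n$ at its last visit $k<n$ to $B$ and its first visit $l\ge n$ to $B$. For fixed $x_k$ and $x_l$, the pieces in between have total weight at most $\sup_xP_S(S_{l-k}=x)\le C(l-k)^{-3/2}$, by (\ref{rw}) and $d\ge3$. So
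\[
H_s\le\sum_{s\le k<n}Z_{s,k}\Big(1+C\sum_{l\ge n}(l-k)^{-3/2}H_l\Big).
\]
With $\Gamma=\sum_{k<2L}\zeta_k$, averaging over $s<L$ yields
\[
\frac1L\sum_{s<L}H_s\le\frac\Gamma L+\sum_{l\ge n}\nu_n(l)H_l,\qquad\nu_n(l)=\frac CL\sum_{k<n}\zeta_k(l-k)^{-3/2}.
\]
The weights $\nu_n$ are $\cG_{n-1}$-measurable, hence independent of $(H_l)_{l\ge n}$. Let $\nu_{n,j}$ be the mass of $\nu_n$ on $[n+jL,n+(j+1)L)$. By subadditivity and (\ref{block}),
\begin{equation}\label{rec}
\phi\le P[(\Gamma/L)^\theta]+2\phi\sum_{j\ge0}P[\nu_{n,j}^\theta].
\end{equation}
Next we average over $n$. Writing $i=n-k$ and $i'=l-n-jL$, we have
\[
\frac1L\sum_{n=L}^{2L-1}\nu_{n,j}\le\frac{C\Gamma}{L^2}\sum_{i=1}^{2L}\sum_{i'=0}^{L-1}(jL+i+i')^{-3/2}\le C(j+1)^{-3/2}L^{-3/2}\Gamma.
\]
By concavity of $x^\theta$, the average of (\ref{rec}) over $n$ gives
\[
\phi\le P[(\Gamma/L)^\theta]+C\alpha_{2L}\,\phi\sum_{j\ge0}(j+1)^{-9/8},
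\]
with $C$ independent of $L$ and $T$. By Lemma \ref{small} we can fix $L$, independently of $T$, so that the last term is at most $\phi/2$. Then $P[H_0^\theta]\le L^\theta\phi\le2P[\Gamma^\theta]<\infty$. Letting $T\to\infty$ completes the proof. \qed

\end{document}
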